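\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem,hyperref}

\newtheorem{theoremat}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{defsketch}{Definition-sketch}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\hS}{\widehat{\mathscr{S}}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\hM}{\widehat{\mathbf{M}}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ot}{\otimes}

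\begin{document}
\title{Semigroup categories beyond rigidity and finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stroi\'nski proved that rigid semigroup categories are promonoidal, and used this to characterize finite tensor categories by their projective objects. We replace rigidity by a condition which is both necessary and sufficient, do the same for unital lifts of module categories, and disprove his conjecture on closed semigroup categories. We then extend the characterization to tensor categories with infinitely many simple objects, assuming either bounded dimensions or a braiding and moderate growth. As applications, every indecomposable object of a rigid braided category of moderate growth becomes projective in some tensor category, and simple commutative ind-algebras in symmetric tensor categories of moderate growth are absolutely flat and artinian, in every characteristic.
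\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The projective objects of a tensor category are closed under tensor products and duals, but the unit is among them only in the semisimple case. They form a \emph{semigroup category}: a category with an associative tensor product and possibly no unit. To reconstruct a tensor category from a semigroup category $\cS$, one passes to the presheaf category $\hS$ with Day convolution, and meets two questions. Does $\hS$ have a unit? If it does, do its finitely generated objects have duals?

Stroi\'nski \cite{St} defined duals in a semigroup category without reference to a unit. His main result \cite[Theorem~1]{St} is that $\hS$ is monoidal whenever $\cS$ is rigid. It extends work of Houston \cite{Ho} in the symmetric case, and constructions made under finiteness assumptions in \cite{BEO,Co2,KMZ}. Our first aim is to find the exact condition for $\hS$ to be monoidal. It involves a notion of Ko, Mazorchuk and Zhang \cite{KMZ}.

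\begin{defsketch}[Definition~\ref{LaxUnit}]
A \emph{lax unit} is an object $I$ with natural morphisms $l_X\colon I\ot X\to X$ and $r_X\colon X\ot I\to X$ which satisfy the identities of unitors, but need not be invertible.
\end{defsketch}

\begin{theoremat}[Theorem~\ref{Unit}]\label{ThmA}
Let $\cS$ be an additive, idempotent complete semigroup category. Then $\hS$ is monoidal if and only if, for each $X\in\cS$, there is a lax unit for which $l_X$ is a split epimorphism and a lax unit for which $r_X$ is a split epimorphism. The unit is then the presheaf of lax unit structures.
\end{theoremat}

This is analogous to the existence of local units in a ring. No duals are required, and the rigid case follows at once (Corollary~\ref{Rigid}). The theorem also shows that a closed symmetric semigroup category need not be promonoidal, contrary to the conjecture ending \cite[Section~3]{St}; see Example~\ref{Closed}.

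Next, let $\bM$ be an $\cS$-module category. Write $\cS\star\bM=\bM$ if each object of $\bM$ is a direct summand of some $F\star Y$. By \cite[Theorem~2]{St}, the presheaf category $\hM$ is a unital $\hS$-module category if $\cS$ is rigid, $\cS\star\bM=\bM$, and dual objects act by adjoint functors. Here too there is an exact criterion without duals.

\begin{theoremat}[Theorem~\ref{Modules}]\label{ThmB}
Assume that $\hS$ is monoidal. Then $\hM$ is unital if and only if $\cS\star\bM=\bM$ and no non-zero morphism of $\bM$ is annihilated by all objects of $\cS$.
\end{theoremat}

We turn to the second question, over an algebraically closed field. Suppose that $\cS$ is rigid and \emph{finitary}, that is, Hom-finite with finitely many indecomposable objects. By \cite[Theorem~3]{St}, the finite-dimensional presheaves form a tensor category precisely when $\cS$ has no non-trivial left or right ideals. The proof rests on a Perron--Frobenius argument from \cite{MM,KMMZ}. Its later developments in \cite{CSZ,DS} also concern finite categories. We allow infinitely many indecomposable objects.

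\begin{theoremat}[Theorem~\ref{Characterization}]\label{ThmC}
Let $\cS\neq0$ be a Hom-finite, additive, idempotent complete, rigid semigroup category. Assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item $\cS$ has a dimension function which is bounded on indecomposable objects;
\item $\cS$ is braided, and each indecomposable $B$ satisfies $\dim\on{End}(B^{\ot n})<n!$ for some $n$.
\end{enumerate}
Then $\cS$ is the category of projective objects of a tensor category with enough projectives if and only if $\cS$ has no non-trivial left ideals.
\end{theoremat}

Case (a) contains the finitary theorem (Lemma~\ref{Finitary}). We do not claim that (a) or (b) is necessary. However, an example of Deligne shows that the theorem fails without such a hypothesis, even for symmetric $\cS$ (Example~\ref{Deligne}). Case (b) and its proof have two further consequences.

\begin{theoremat}[Corollary~\ref{Cells}, Theorem~\ref{Algebras}]\label{ThmD}
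\leavevmode
\begin{enumerate}
\item Let $\cT$ be a Hom-finite, additive, idempotent complete, rigid braided monoidal category with the growth property in (b). Each indecomposable object of $\cT$ is sent to an indecomposable projective object by some braided monoidal functor to a tensor category.
\item Every simple commutative ind-algebra in a symmetric tensor category of moderate growth is absolutely flat and artinian.
\end{enumerate}
\end{theoremat}

For the unit object, part (1) is the semisimplification theorem of Etingof and Penneys \cite{EP}. Related constructions under finiteness assumptions appear in \cite{CEO3,Ne}. For symmetric categories in characteristic zero, O'Sullivan \cite{OS} realizes all faithfully prime ideals as kernels of functors to tensor categories; see \cite[Section~2]{CEO3}. Part (2) was proved by Coulembier and Sherman \cite[Theorem~A(1)]{CS} for \emph{well-fibered} categories. In positive characteristic it is only conjectured that all categories of moderate growth are well-fibered. Our proof is unconditional, and answers \cite[Question~6.1.4]{CEO2} for moderate growth.

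The main new tool is Lemma~\ref{Cramer}, a braided form of Cramer's rule. It turns a linear relation between braids into a generalized inverse of a morphism. The use of the $n!$ permutation braids, and the braid identity in its proof, come from \cite{EP}. McRae \cite{Mc} has applied the method of \cite{EP} to abelian pivotal r-categories, where a duality on all objects is given in advance. Our argument for case (a) adapts \cite[Lemma~12]{MM} and \cite[Theorem~11]{KMMZ}. It replaces the Perron--Frobenius idempotent of \cite{St} by an extremal ratio, in the spirit of Skryabin \cite{Sk}.

The contents of the sections are as follows:
\begin{itemize}
\item Section~\ref{s2} proves Theorem~\ref{ThmA} and compares it with the rigid and closed cases.
\item Section~\ref{s3} proves Theorem~\ref{ThmB}.
\item Section~\ref{s4} reduces Theorem~\ref{ThmC} to the non-vanishing of certain ideals, establishes this in cases (a) and (b), and ends with Theorem~\ref{ThmD}.
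\end{itemize}

\section{Semigroup categories}\label{s2}

All categories and functors are linear over a field $\Bbbk$. Throughout, $\cS$ is an essentially small, additive, idempotent complete semigroup category. The last two assumptions are harmless, since adjoining sums and summands does not change $\hS=[\cS^{\on{op}},\mathbf{Vec}_\Bbbk]$. We identify $\cS$ with the finitely generated projective objects of $\hS$. Reversing the tensor product gives $\cS^{\on{rev}}$.

Day convolution \cite{Day} extends the product of $\cS$ to a product on $\hS$ which is cocontinuous in each variable. We write both products as $\ot$, or by juxtaposition, and suppress associators. A natural transformation between functors which are cocontinuous in each variable is determined by its values on representables, and any natural transformation on representables extends. We call this \emph{extension by cocontinuity}.

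\begin{definition}[{\cite[Section~2.1]{KMZ}}]\label{LaxUnit}
A \emph{lax unit} in $\cS$ is an object $I$ with natural transformations $l_X\colon IX\to X$ and $r_X\colon XI\to X$ such that, for all $X,Y\in\cS$,
\begin{equation}\label{Axioms}
l_{XY}=l_X\ot Y,\qquad r_{XY}=X\ot r_Y,\qquad r_X\ot Y=X\ot l_Y.
\end{equation}
\end{definition}

The pairs $(l,r)$ satisfying \eqref{Axioms} form a vector space $J(I)$. Precomposition with morphisms $I'\to I$ makes $J$ a presheaf on $\cS$.

\begin{theorem}\label{Unit}
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\hS$ is monoidal under Day convolution;
\item for each $X\in\cS$ there are lax units $(I,l,r)$ and $(I',l',r')$ such that $l_X$ and $r'_X$ are split epimorphisms.
\end{enumerate}
In this case $J$ is the unit object, and the forgetful maps
\[
\on{Hom}_{\on{Mod-}\cS}(I\ot-,\on{Id})\longleftarrow J(I)\longrightarrow\on{Hom}_{\cS\on{-Mod}}(-\ot I,\on{Id})
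\]
to the spaces of right and left module transformations are bijective.
\end{theorem}

\begin{proof}
Assume (i). Every morphism $u\colon I\to\one$ gives a lax unit $(I,u\ot-,-\ot u)$. Choose an epimorphism $\bigoplus_aI_a\to\one$ with $I_a\in\cS$. Then $\bigoplus_aI_aX\to X$ is epi. As $X$ is finitely generated projective, this map has a section landing in a finite subsum. The same holds on the other side, which gives (ii).

Assume (ii). Since $J=\int^IJ(I)\ot_\Bbbk I$, there are unique natural morphisms $\lambda_X\colon JX\to X$ and $\rho_X\colon XJ\to X$, for $X\in\cS$, such that
\[
\lambda_X\circ(u\ot X)=l_X,\qquad \rho_X\circ(X\ot u)=r_X
\]
for every $u=(l,r)\in J(I)=\on{Hom}(I,J)$. Extend them by cocontinuity. The morphisms $u$ are jointly epi, so $\lambda$ and $\rho$ satisfy \eqref{Axioms} on all of $\hS$.

We claim that $\lambda_J=\rho_J$. It suffices to compare the two after precomposing with $u\ot u'$, for $u=(l,r)\in J(I)$ and $u'=(l',r')\in J(I')$. By naturality, the composites are $u'\circ l_{I'}$ and $u\circ r'_I$. These are elements of $J(II')$. Their left components agree, because
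\[
l'_X\circ(l_{I'}\ot X)=l'_X\circ l_{I'X}=l_X\circ(I\ot l'_X)=l_X\circ(r'_I\ot X).
\]
Their right components agree, because
\[
r'_X\circ(X\ot l_{I'})=r'_X\circ(r_X\ot I')=r_X\circ r'_{XI}=r_X\circ(X\ot r'_I).
\]
In both lines the middle equality is naturality and the others are \eqref{Axioms}. This proves the claim. For $Y\in\hS$ it follows that
\begin{equation}\label{Idempotent}
J\ot\lambda_Y=\rho_J\ot Y=\lambda_J\ot Y=\lambda_{JY}.
\end{equation}

By (ii), $\lambda_Y$ is epi for representable $Y$. Every presheaf is a quotient of a sum of representables, so $\lambda_Y$ is epi for all $Y$. Let $\kappa\colon K\to JY$ be the kernel of $\lambda_Y$. By naturality and \eqref{Idempotent},
\[
\kappa\circ\lambda_K=\lambda_{JY}\circ(J\ot\kappa)=J\ot(\lambda_Y\circ\kappa)=0.
\]
As $\lambda_K$ is epi, $\kappa=0$. Thus $\lambda$ is invertible, and by symmetry so is $\rho$. The last identity in \eqref{Axioms} is the triangle axiom, so $J$ is a unit.

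Finally, a right module transformation $l\colon I\ot-\to\on{Id}$ extends by cocontinuity to one satisfying $l_{YZ}=l_Y\ot Z$ on $\hS$. Taking $Y=\one$ shows that $l=u\ot-$ for a unique $u\colon I\to\one$, namely $u=l_\one$. So the first forgetful map is bijective, and the second is treated in the same way.
\end{proof}

\subsection{Comparison with the rigid and closed cases}

An \emph{adjunction} in the sense of \cite[Section~2]{St} consists of objects $F,F^\vee$, right module transformations $\eta^r\colon\on{Id}\to F^\vee F\ot-$ and $\varepsilon^r\colon FF^\vee\ot-\to\on{Id}$, and analogous left module transformations $\eta^l,\varepsilon^l$. Each of the two pairs satisfies the triangle identities, and moreover
\begin{gather}
\varepsilon^r_F\circ\eta^l_F=\id_F,\qquad\varepsilon^l_{F^\vee}\circ\eta^r_{F^\vee}=\id_{F^\vee},\label{III}\\
\eta^l_X\ot Y=X\ot\eta^r_Y,\qquad\varepsilon^l_X\ot Y=X\ot\varepsilon^r_Y.\label{IV}
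\end{gather}
The category $\cS$ is \emph{rigid} if every object occurs both as the first and as the second object of an adjunction. We recover \cite[Theorem~1]{St} in the following form.

\begin{corollary}\label{Rigid}
$\cS$ is rigid if and only if $\hS$ is monoidal and every object of $\cS$ has left and right duals in $\hS$ which lie in $\cS$.
\end{corollary}

\begin{proof}
Let $\cS$ be rigid. By \eqref{IV}, each $(FF^\vee,\varepsilon^r,\varepsilon^l)$ is a lax unit, and \eqref{III} gives condition (ii) of Theorem~\ref{Unit}. Extending $\eta^r,\varepsilon^r$ by cocontinuity and evaluating at $\one$ gives a duality between $F$ and $F^\vee$ in $\hS$. Conversely, tensoring the unit and counit of a duality with objects of $\cS$, on either side, gives an adjunction.
\end{proof}

\begin{example}
Let $R$ be a finite-dimensional algebra, and let $\cS$ consist of the finite-dimensional projective $R$-$R$-bimodules. Multiplication $R\ot_\Bbbk R\to R$ gives a lax unit with all $l_X,r_X$ split epi. The right adjoint of tensoring with $R\ot_\Bbbk R$ is given by the bimodule $R^*\ot_\Bbbk R$. Hence $\cS$ is not rigid unless $R$ is self-injective, and Theorem~\ref{Unit} applies strictly more widely than \cite[Theorem~1]{St}.
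\end{example}

\begin{example}\label{Closed}
Let $R=\Bbbk[[t]]$, and let $\cS$ be the category of $R$-modules of finite length. With $\ot_R$ and $\on{Hom}_R$, this is a closed symmetric semigroup category. Let $l\colon I\ot_R-\to\on{Id}$ be natural, and choose $N$ with $t^NI=0$. The image of $l_{R/t^{m+N}}$ is killed by $t^N$, so it maps to zero in $R/t^m$. Since $I\ot_RR/t^{m+N}\to I\ot_RR/t^m$ is surjective, naturality gives $l_{R/t^m}=0$. Hence $l=0$, and $\hS$ is not monoidal by Theorem~\ref{Unit}. This disproves the conjecture ending \cite[Section~3]{St}.
\end{example}

\section{Unital lifts of module categories}\label{s3}

Let $\bM$ be an essentially small, additive, idempotent complete left $\cS$-module category. Extension by cocontinuity gives an associative action $\star$ of $\hS$ on $\hM$. Suppose that $\hS$ is monoidal, with unitors $\lambda,\rho$. We call $\hM$ \emph{unital} if there is a natural isomorphism $\theta_X\colon\one\star X\to X$ satisfying
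\begin{equation}\label{Triangle}
G\star\theta_X=\rho_G\star X.
\end{equation}
We call the action on $\bM$ \emph{faithful} if $g=0$ whenever $G\star g=0$ for all $G\in\cS$.

\begin{theorem}\label{Modules}
Assume that $\hS$ is monoidal. Then $\hM$ is unital if and only if $\cS\star\bM=\bM$ and the action on $\bM$ is faithful.
\end{theorem}

\begin{proof}
Let $\hM$ be unital. An epimorphism $\bigoplus_aI_a\to\one$ gives epimorphisms $\bigoplus_aI_a\star X\to X$, natural in $X\in\bM$. Naturality shows that the action is faithful. Each of these maps has a section landing in a finite subsum, so $\cS\star\bM=\bM$.

Conversely, put $E=\one\star-$. For $Z=F\star Y$, the isomorphism $\theta_Z=\lambda_F\star Y$ satisfies \eqref{Triangle}. Given $X\in\bM$, choose such a $Z$ and morphisms $i\colon X\to Z$ and $p\colon Z\to X$ with $pi=\id_X$. Then $EX$ is a summand of $EZ\simeq Z$, so it lies in $\bM$. Set
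\[
\theta_X=p\circ\theta_Z\circ E(i),\qquad\theta'_X=E(p)\circ\theta_Z^{-1}\circ i.
\]
For $G\in\cS$, naturality of $\rho_G\star-$ gives $G\star\theta_X=\rho_G\star X$ and $G\star\theta'_X=\rho_G^{-1}\star X$. By faithfulness, $\theta_X$ and $\theta_X'$ are mutually inverse. For $g\colon X\to X'$, the morphisms $g\circ\theta_X$ and $\theta_{X'}\circ E(g)$ agree after applying any $G\star-$, so they are equal. Thus $\theta$ is a natural isomorphism on $\bM$ satisfying \eqref{Triangle}, and it extends by cocontinuity.
\end{proof}

The hypotheses of \cite[Theorem~2]{St} imply faithfulness. Indeed, let $g\colon X\to X'$, and let $p\colon F\star Y\to X$ be split epi. If $F^\vee\star-$ is right adjoint to $F\star-$ and $F^\vee\star g=0$, then the adjoint morphism of $gp$ vanishes. Hence $gp=0$ and $g=0$.

\section{Tensor categories and simple rigid semigroup categories}\label{s4}

From now on $\Bbbk$ is algebraically closed. A \emph{tensor category} is a rigid abelian monoidal category with finite-dimensional Hom-spaces, objects of finite length and $\on{End}(\one)=\Bbbk$. We write the evaluations of the two duals of $F$ as $FF^\vee\to\one$ and ${}^\vee\!F\,F\to\one$.

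A \emph{left ideal} of $\cS$ is an ideal of the underlying category which is stable under all functors $F\ot-$. Right ideals are defined similarly. We call $\cS\neq0$ \emph{left simple} if its only left ideals are $0$ and $\cS$. A morphism $h$ is \emph{split} if $h=hgh$ for some $g$. The image and cokernel of a split morphism are summands of its target.

\subsection{Auxiliary lemmata}

The first lemma is a unit-free instance of the correspondence between tensor ideals and subfunctors of the unit, see \cite{AK} and \cite[Theorem~3.1.1]{Co1}.

\begin{lemma}\label{Simple}
Let $\cS\neq0$ be rigid. Then $\cS$ is left simple if and only if $\one$ is simple in $\hS$, if and only if $\cS$ is right simple. In that case $F\ot-$ and $-\ot F$ are exact and faithful on $\hS$ for all non-zero $F\in\cS$.
\end{lemma}

\begin{proof}
Let $\cS$ be left simple, and let $q\colon\one\to N$ be a non-zero quotient. The morphisms $f$ of $\cS$ with $f\ot N=0$ form a left ideal. It is proper, since otherwise $N=\one\ot N=0$. Hence it is zero. Let $u\colon F\to\one$ satisfy $qu=0$, with $F\in\cS$, and let $G\in\cS$. The composite of $G\ot u\ot N$ with the epimorphism $GF\ot q$ is $G\ot qu=0$. So $G\ot u$ lies in the ideal, and vanishes. As $G$ is arbitrary, $u=\one\ot u=0$. Thus $\ker q=0$, and $\one$ is simple.

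Let $\one$ be simple, and let $f\colon A\to B$ be a non-zero element of a left ideal $\bI$. Then $u=\ev\circ({}^\vee\!B\ot f)\colon{}^\vee\!B\,A\to\one$ is non-zero, hence epi. For $G\in\cS$, the morphism
\[
G\ot u=(G\ot\ev)\circ(G\,{}^\vee\!B\ot f)
\]
lies in $\bI$, and is an epimorphism onto a projective object. So it has a section, and $\id_G\in\bI$. The statement for right ideals is symmetric.

The functor $F\ot-$ has both adjoints, so it is exact. If $F\neq0$, then ${}^\vee\!F\,F\to\one$ is epi, so $FY=0$ implies $Y=0$. This gives faithfulness. The same applies to $-\ot F$.
\end{proof}

When these conditions hold, we call $\cS$ \emph{simple}. The next definition applies to any semigroup category.

\begin{definition}\label{If}
For a morphism $f\colon A\to B$ of $\cS$, let $\bI_f(U,V)$ consist of those $\varphi\colon U\to V$ for which there is $g\colon UB\to VA$ with
\[
\varphi\ot f=(V\ot f)\circ g\circ(U\ot f).
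\]
\end{definition}

By the interchange law, $\bI_f$ is a left ideal. It contains $\id_F$ precisely when $F\ot f$ is split. So if $\cS$ is simple, a single non-zero element of $\bI_f$ shows that $F\ot f$ is split for every $F$. This links simplicity to the splitting objects of \cite{BEO,Co2}.

\begin{proposition}\label{Criterion}
Let $\cS$ be Hom-finite, rigid and simple. Assume that $\bI_f\neq0$ for every $f$ with indecomposable target, both in $\cS$ and in $\cS^{\on{rev}}$. Then the objects of finite length in $\hS$ form a tensor category $\cC$ with enough projectives, and $\cC\on{-proj}=\cS$.
\end{proposition}

\begin{proof}
Note that $\cS$ is Krull--Schmidt. Fix $0\neq F\in\cS$ and an indecomposable $B\in\cS$. A finitely generated subobject $K\subseteq B$ is the image of a morphism $f$ of $\cS$. Since $F\ot f$ is split, $FK$ is a summand of $FB$. By Lemma~\ref{Simple}, a strict inclusion $K\subsetneq K'$ of such subobjects makes $FK$ a proper summand of $FK'$. So the length of a strict chain of finitely generated subobjects of $B$ is at most the number of indecomposable summands of $FB$. Any finite strict chain of subobjects yields one of the same length with finitely generated terms. Hence $B$ has finite length.

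It follows that $\cC$ is the category of finitely generated presheaves. It is abelian, Hom-finite and closed under $\ot$. It has enough projectives, and these are the objects of $\cS$. It contains the simple object $\one$, so $\on{End}(\one)=\Bbbk$.

A simple object $L$ is the cokernel of a morphism of $\cS$ with indecomposable target. Therefore $FL\in\cS$. By exactness of $F\ot-$ and induction on length, $FX\in\cS$ for all $X\in\cC$. Thus $FX\ot-$ is exact. Since $F\ot-$ is exact and faithful, $X\ot-$ is exact. Working in $\cS^{\on{rev}}$ shows that $-\ot X$ is exact as well.

In an abelian monoidal category with biexact tensor product, the cokernel of a morphism between rigid objects is rigid, its duals being the kernels of the dual morphisms \cite[2.36]{BEO}. Every object of $\cC$ is such a cokernel, by Corollary~\ref{Rigid}.
\end{proof}

\subsection{Bounded dimensions}

\begin{definition}
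A \emph{dimension function} on $\cS$ is a real-valued function $d$ on isomorphism classes, positive on non-zero objects, with $d(F\oplus G)=d(F)+d(G)$ and $d(FG)=d(F)d(G)$. It is \emph{bounded} if it is bounded on indecomposable objects.
\end{definition}

\begin{lemma}\label{Finitary}
A finitary, rigid, simple $\cS$ has a bounded dimension function.
\end{lemma}

\begin{proof}
Let $Z$ be the sum of representatives of the indecomposable objects. For indecomposable $P$ and $Q$, the epimorphism $PP^\vee Q\to Q$ splits, so $Q$ is a summand of $PZ$. Thus right multiplication by $Z$ on the split Grothendieck group has a strictly positive matrix. Let $\mu$ be its Perron--Frobenius eigenvalue. The additive functions $\delta$ with $\delta(FZ)=\mu\delta(F)$ form a line, spanned by a function $\delta_0$ which is positive on non-zero objects. The function $\delta_0(G\ot-)$ lies on this line, so it equals $d(G)\delta_0$ for a scalar $d(G)$. Then $d$ is additive and multiplicative, and it is positive by Lemma~\ref{Simple}. Boundedness is automatic.
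\end{proof}

\begin{proposition}\label{Bounded}
Let $\cS$ be Hom-finite, rigid and simple, with a bounded dimension function $d$. Then $\bI_f\neq0$ for every morphism $f\colon A\to B$.
\end{proposition}

\begin{proof}
Let $D$ bound $d$ on indecomposable objects. If $P$ is indecomposable, then so is $P^\vee$, and $P$ is a summand of $PP^\vee P$. Hence $d(P)d(P^\vee)\geq1$, and $d(P)\geq D^{-1}$.

In a Krull--Schmidt category, every morphism $g$ is isomorphic to $\id_R\oplus\alpha$ with $\alpha$ in the radical. The object $R$ is unique up to isomorphism, being the image of $g$ in the semisimple quotient by the radical. Put $\on{rk}(g)=d(R)$. This is additive on direct sums of morphisms, and is at least $D^{-1}$ if $g$ is not radical. Define
\[
h=\sup_{P\text{ indecomposable}}\frac{\on{rk}(P\ot f)}{d(P)}\leq d(B).
\]
By additivity, $\on{rk}(F\ot f)\leq h\,d(F)$ for all $F\in\cS$. Choose an indecomposable $P$ with $\on{rk}(P\ot f)>(h-D^{-3})d(P)$, and write $P\ot f\simeq\id_R\oplus\alpha$ as above.

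The morphisms $\beta$ such that $G\ot\beta$ is radical for all $G$ form a left ideal. It does not contain $\id_P$, so it is zero. If $\alpha\neq0$, there is therefore an indecomposable $G$ such that $G\ot\alpha$ is not radical. Using $d(G)d(P)\leq D^2$, we get
\[
\on{rk}(GP\ot f)=d(G)d(R)+\on{rk}(G\ot\alpha)>(h-D^{-3})d(G)d(P)+D^{-1}\geq h\,d(GP),
\]
a contradiction. So $\alpha=0$, the morphism $P\ot f$ is split, and $\id_P\in\bI_f$.
\end{proof}

\subsection{Cramer's rule in a braided category}

Let $\sigma_1,\dots,\sigma_{n-1}$ be the standard generators of the braid group $\on{Br}_n$, and view $\on{Br}_{n-1}$ as the subgroup acting on the first $n-1$ strands. Put $\delta_i=\sigma_i\sigma_{i+1}\cdots\sigma_{n-1}$ for $1\leq i\leq n$, so that $\delta_n=1$. Define
\[
W_1=\{1\},\qquad W_n=\{\delta_iw\mid1\leq i\leq n,\ w\in W_{n-1}\}.
\]
The set $W_n$ maps bijectively onto the symmetric group $S_n$. The braid relations give $\delta_i\sigma_m=\sigma_{m+1}\delta_i$ for $i\leq m\leq n-2$. Hence, for $i<j$,
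\begin{equation}\label{Braid}
\delta_i^{-1}\delta_j=(\sigma_{j-1}\cdots\sigma_{n-2})\,\sigma_{n-1}^{-1}\,(\sigma_{n-2}^{-1}\cdots\sigma_i^{-1})\in\on{Br}_{n-1}\sigma_{n-1}^{-1}\on{Br}_{n-1},
\end{equation}
as observed in \cite[Section~2.1]{EP}.

If $\cS$ has a braiding $c$, then $\on{Br}_n$ acts on $n$-th tensor powers, and the action commutes with the morphisms $f^{\ot n}$. The following lemma needs neither duals nor finiteness.

\begin{lemma}\label{Cramer}
Let $\cS$ be braided, and let $f\colon A\to B$ be non-zero. Suppose that, for some $n$, the $n!$ morphisms $w\circ f^{\ot n}$ with $w\in W_n$ are linearly dependent. Then $\bI_f\neq0$.
\end{lemma}

\begin{proof}
Take $n$ minimal. Then $n\geq2$, since $f\neq0$. Write a non-trivial relation as
\[
\sum_{j=1}^n\delta_j\tau_j\circ f^{\ot n}=0,
\]
where the $\tau_j$ are formal linear combinations of elements of $W_{n-1}$. Let $i$ be the least index with $\tau_i\neq0$. By minimality of $n$, the morphism
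\[
\varphi=\tau_i\circ f^{\ot(n-1)}\colon A^{\ot(n-1)}\to B^{\ot(n-1)}
\]
is non-zero. Composing the relation with $\delta_i^{-1}$ gives
\begin{equation}\label{Expansion}
\varphi\ot f=-\sum_{j>i}\delta_i^{-1}\delta_j\tau_j\circ f^{\ot n}.
\end{equation}
By \eqref{Braid}, the right-hand side is a linear combination of morphisms
\[
a\circ\sigma_{n-1}^{-1}\circ f^{\ot n}\circ b,\qquad a,b\in\on{Br}_{n-1}.
\]
Naturality of the braiding gives
\[
c_{B,B}^{-1}\circ(f\ot f)=(B\ot f)\circ c_{B,A}^{-1}\circ(A\ot f).
\]
Since $a$ and $b$ act only on the first $n-1$ factors, each of the morphisms above equals
\[
(B^{\ot(n-1)}\ot f)\circ\Big[(a\ot A)\circ(f^{\ot(n-2)}\ot c_{B,A}^{-1})\circ(b\ot B)\Big]\circ(A^{\ot(n-1)}\ot f).
\]
Thus \eqref{Expansion} shows that $\varphi\in\bI_f$.
\end{proof}

For a matrix $f$ of rank $n-1$, one may take the relation $\Lambda^nf=0$. The entries of $\varphi$ are then the minors of size $n-1$, up to sign, and the lemma reduces to Cramer's rule.

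Following \cite{EP}, we say that a Hom-finite $\cS$ has \emph{moderate growth} if each indecomposable $B$ satisfies $\dim\on{End}(B^{\ot n})<n!$ for some $n$.

\subsection{Tensor categories with enough projectives}

\begin{theorem}\label{Characterization}
Let $\cS\neq0$ be Hom-finite and rigid. Assume that $\cS$ has a bounded dimension function, or that it is braided of moderate growth. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\cS$ is left simple;
\item $\cS$ is right simple;
\item the objects of finite length in $\hS$ form a tensor category with enough projectives, whose projective objects are those of $\cS$;
\item $\cS\simeq\cC\on{-proj}$ as semigroup categories, for some tensor category $\cC$ with enough projectives.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{Simple} gives the equivalence of (i) and (ii). Assume that they hold, and let $f$ have indecomposable target $B$. With a bounded dimension function, $\bI_f\neq0$ by Proposition~\ref{Bounded}. In the braided case, the elements of $W_n$ act on $B^{\ot n}$ by linearly dependent endomorphisms for some $n$. So $\bI_f\neq0$ by Lemma~\ref{Cramer}, the case $f=0$ being trivial. Both hypotheses pass to $\cS^{\on{rev}}$, so Proposition~\ref{Criterion} gives (iii). Clearly (iii) implies (iv).

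Assume (iv). The unit of $\cC$ is simple, and the projective objects of $\cC$ are stable under tensoring with arbitrary objects \cite[Theorem~4.3.8, Proposition~4.2.12]{EGNO}. The second paragraph of the proof of Lemma~\ref{Simple} therefore applies inside $\cC$, and gives (i).
\end{proof}

By Lemma~\ref{Finitary}, this contains \cite[Theorem~3]{St}. The first hypothesis also holds for the projective objects of any Hopf algebra comodule category with enough projectives in which the indecomposable projectives have bounded dimension. The second holds whenever $\cS$ is braided and has a faithful semigroup functor to finite-dimensional vector spaces.

\begin{example}\label{Deligne}
Deligne \cite[5.8]{De} constructed a Hom-finite rigid symmetric monoidal category with $\on{End}(\one)=\Bbbk$ and an endomorphism of square zero and trace $1$. Let $\cS$ be the additive, idempotent complete category obtained from it by factoring out the negligible morphisms. Then $\cS$ is simple; see also \cite[Section~2.2]{CEO3}. If $\cS$ satisfied (iii), the resulting tensor category would have a projective unit, and so would be semisimple. Nilpotent endomorphisms would then have trace zero. Hence the growth condition cannot be dropped from Theorem~\ref{Characterization}.
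\end{example}

\subsection{Two applications}

Let $\cT$ be an essentially small, Hom-finite, additive, idempotent complete, rigid braided monoidal category. For an indecomposable $X\in\cT$, let $\mathbf{N}_X$ be the sum of all tensor ideals not containing $\id_X$. Since $\on{End}(X)$ is local, $\mathbf{N}_X$ does not contain $\id_X$.

\begin{corollary}\label{Cells}
If $\cT$ has moderate growth, there is a braided tensor category $\cC_X$ with enough projectives and a braided monoidal functor $\Phi\colon\cT\to\cC_X$ with kernel $\mathbf{N}_X$, such that $\Phi(X)$ is indecomposable projective.
\end{corollary}

\begin{proof}
Passing to $\cT/\mathbf{N}_X$ preserves the hypotheses. So we may assume that every non-zero tensor ideal contains $\id_X$. Let $\cS$ consist of the summands of the objects $YX$, for $Y\in\cT$. It is stable under tensoring with $\cT$ on both sides. It is closed under duals, because $X^\vee\simeq{}^\vee\!X$ is a summand of $X^\vee XX^\vee$. So $\cS$ is a rigid braided semigroup category of moderate growth.

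Let $f\neq0$ lie in a left ideal $\bI$ of $\cS$. In $\cT$ we can write $\id_X=\sum_ib_i\circ(Y_i\ot f)\circ a_i$. Tensoring on the left with $G\in\cS$ shows that $\id_{GX}\in\bI$. As $YX$ is a summand of $(YXX^\vee)X$, we get $\bI=\cS$. Thus $\cS$ is simple. Theorem~\ref{Characterization} gives a tensor category $\cC_X\subset\hS$, to which the braiding extends by cocontinuity.

For $Y\in\cT$, the functor $Y\ot-$ is a right module endofunctor of $\cS$. Its cocontinuous extension is a right $\hS$-module endofunctor, hence is isomorphic to $\Phi(Y)\ot-$, where $\Phi(Y)$ is its value at $\one$. This defines a monoidal functor $\Phi\colon\cT\to\hS$ extending the Yoneda embedding of $\cS$. Its kernel is a tensor ideal not containing $\id_X$, so $\Phi$ is faithful.

Put $P=XX^\vee$. Then $\Phi(\ev)\colon P\to\one$ is non-zero, hence epi. So $\Phi(Y)$ is a quotient of $YP\in\cS$, and lies in $\cC_X$. The morphisms $\Phi(c_{Y,Y'})$ and $c_{\Phi(Y),\Phi(Y')}$ agree after precomposition with the epimorphism $(YP)(Y'P)\to\Phi(Y)\Phi(Y')$, by naturality. Hence $\Phi$ is braided.
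\end{proof}

For example, the corollary applies to every indecomposable modular representation of a finite group. It also applies to every indecomposable tilting module of a reductive group or a quantum group.

For the second application, let $\cC$ be a symmetric tensor category of moderate growth, in the usual sense that the length of $X^{\ot n}$ grows at most exponentially for each $X$. Then $\dim\on{End}(X^{\ot n})$ also grows at most exponentially. So the permutations act on $X^{\ot n}$ by linearly dependent endomorphisms for large $n$. As in \cite{CS}, a commutative algebra $A$ in $\on{Ind}\cC$ is \emph{absolutely flat} if all $A$-modules are flat, and \emph{artinian} if the $A$-module $A\ot X$ has finite length for every $X\in\cC$.

\begin{theorem}\label{Algebras}
Every simple commutative algebra $A$ in $\on{Ind}\cC$ is absolutely flat and artinian.
\end{theorem}

\begin{proof}
We work in the symmetric monoidal Grothendieck category of $A$-modules, and write $\ot$ for its product. Its unit $\one=A$ is simple. Let $\cS$ consist of the summands of the free modules on objects of $\cC$. These are rigid, hence flat, and they are finitely presented generators.

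Let $f\colon P\to Q$ be a morphism of free modules in $\cS$. By Lemma~\ref{Cramer}, $\bI_f$ contains some non-zero $\varphi\colon U'\to V$. It then contains $u=\ev\circ({}^\vee V\ot\varphi)\colon U\to\one$, where $U={}^\vee V\,U'$. This morphism is non-zero, hence epi. Choose $g\colon UQ\to P$ with $u\ot f=f\circ g\circ(U\ot f)$, and put
\[
\pi=u\ot P-g\circ(U\ot f)\colon UP\to P.
\]
Then $f\pi=0$. Let $M$ be any module, and let $\iota\colon K\to PM$ be the kernel of $f\ot M$. We have $(\pi\ot M)\circ(U\ot\iota)=\iota\circ(u\ot K)$, and $u\ot K$ is epi. Therefore
\begin{equation}\label{Exact}
\ker(f\ot M)=\on{im}(\pi\ot M)\qquad\text{for all }M.
\end{equation}
Let $N=\on{coker}f$, and let $0\to M'\to M\to M''\to0$ be exact. Since $P$ and $Q$ are flat, the snake lemma gives an exact sequence
\[
\ker(f\ot M)\to\ker(f\ot M'')\to NM'\to NM.
\]
The first map is epi by \eqref{Exact}, so $N$ is flat. Every module is a filtered colimit of such cokernels $N$. Hence $A$ is absolutely flat.

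If $M\neq0$, there is a non-zero morphism $P\to M$ with $P\in\cS$, and thus a monomorphism $\one\to MP^\vee$. By exactness, $MM'\neq0$ whenever $M'\neq0$. It follows that tensor products of non-zero morphisms are non-zero.

We finish with a standard counting argument, cf.\ \cite[Section~4]{CEO1}. Suppose that a free module $Q\in\cS$ has submodules $0=Q_0\subsetneq Q_1\subsetneq\dots\subsetneq Q_n$. Consider the natural morphisms
\[
Q_1\ot\cdots\ot Q_n\xrightarrow{\ j\ }Q^{\ot n}\xrightarrow{\ q\ }(Q/Q_0)\ot\cdots\ot(Q/Q_{n-1}).
\]
Then $qj\neq0$. A permutation $w\neq1$ moves some factor $Q_i$ to a position $m>i$, where it maps to zero in $Q/Q_{m-1}$. So $qwj=0$. Applying $q\circ v^{-1}\circ(-)\circ j$ to a linear relation between permutations shows that the coefficient of $v$ vanishes. Thus the permutations of $Q^{\ot n}$ are linearly independent. This is impossible for large $n$, so $Q$ has finite length.
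\end{proof}

\end{document}
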